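# A short proof of the monotone Sinai theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quas and Soo proved that if $p$ stochastically dominates $q$ and has strictly greater entropy, then the Bernoulli shift with marginal $q$ is a monotone factor of the one with marginal $p$. We give a short, self-contained proof. The factor is the output of an explicit machine whose state is one point of $[0,1)$. The entropy gap makes the machine contract on average, and we show that it forgets its initial state. The proof also gives a unilateral factor and extends to countable alphabets, which settles two questions left open by Quas and Soo.

## 1. Introduction

Write $H(p)=-\sum_x p(x)\log p(x)$. A *factor map* from $p^{\mathbb Z}$ to $q^{\mathbb Z}$ is a measurable map that commutes with the shift and carries $p^{\mathbb Z}$ to $q^{\mathbb Z}$. For probability measures on $[N]=\{0,\dots,N-1\}$, we say that $p$ *stochastically dominates* $q$ if $\sum_{i\le k}p(i)\le\sum_{i\le k}q(i)$ for all $k$. Symbols of mass zero are allowed.

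**Theorem A** (Quas and Soo [9]). *If $p$ stochastically dominates $q$ and $H(p)>H(q)$, then there is a factor map $\phi$ from $p^{\mathbb Z}$ to $q^{\mathbb Z}$ with $\phi(x)_n\le x_n$ for all $x\in[N]^{\mathbb Z}$ and $n\in\mathbb Z$.*

### Previous results

Without monotonicity, the existence of a factor map is due to Sinai [10]. Keane and Smorodinsky [6] constructed finitary factors. Del Junco [3, 4] constructed finitary factors that are also *unilateral*, meaning that each output symbol depends on only one side of the input.

Theorem A answers a question of Ball and Lyons. Ball [1] proved it, with a finitary factor, when $q$ is supported on $\{0,1\}$ and when $H(p)>\log\#\operatorname{supp}q$. Soo [11] later adapted the method of [9] to two-symbol shifts of equal entropy.

To my knowledge, [9] contains the only previous proof of the full theorem. It combines two levels of markers, Ball's alternating joining, the Keane–Smorodinsky marriage theorem, del Junco's iterated star-coupling and the Shannon–McMillan–Breiman theorem to build approximate factors. The Baire category method of Burton and Rothstein [2] then gives an exact factor.

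### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $p$ and $q$ be probability measures on finite sets $A$ and $B$ with $H(p)>H(q)$, and let $\rho$ be any coupling of $p$ and $q$. Let $(X_n)_{n\in\mathbb Z}$ be i.i.d. with law $p$. There is a measurable function $\psi$ such that the variables*
$$Y_n=\psi(\dots,X_{n-1},X_n),\qquad n\in\mathbb Z,$$
*are i.i.d. with law $q$, and $(X_0,Y_0)$ has law $\rho$.*

*Deduction of Theorem A.* Let $\rho$ be the quantile coupling of $p$ and $q$. By stochastic domination it is concentrated on $\{(x,y):y\le x\}$. Put $\phi(x)_n=\min\{x_n,\psi(\dots,x_{n-1},x_n)\}$. Taking the minimum changes the map only on a null set. ∎

Taking $\rho$ concentrated on an arbitrary relation gives, in the same way, the extension in [9, Theorem 2]. Our factor is unilateral, which answers the question in [9, §2.4] (reverse time to match the convention there). Section 5 treats countable alphabets, a case left open in the last remark of [9, §3.7]. We do not address the questions in [9] about finitary factors or equal entropies.

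The proof uses none of the tools listed above, and it does not use Sinai's theorem. Beyond basic probability, it needs only Birkhoff's ergodic theorem. It has three steps.

1. We define a machine that turns an i.i.d. $p$ input into an exactly i.i.d. $q$ output, given one uniform random initial state.
2. Its Lyapunov exponent is negative, so nearby initial states can produce the same output forever.
3. A suitable input word brings most initial states together. Hence a machine started infinitely long ago has an output that depends only on its input.

### Sources of the ideas

The map $F$ below is a real-number form of *bits-back coding* from data compression [5, 12, 13]. It is also closely related to del Junco's star-coupling, in which one uniform variable serves as the conditional quantile both of the earlier input and of the next output. Lemma 3 is the usual local stability argument for random maps with a negative exponent (compare [7]). The last step is a form of coupling from the past [8].

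## 2. The machine

We write $|S|$ for the Lebesgue measure of $S$. Unless an interval is specified, "uniform" means uniform on $[0,1)$. Discard all symbols of mass zero. Since
$$\sum_{x,y}\rho(x,y)\log\frac{p(x)}{q(y)}=H(q)-H(p)<0,\tag{1}$$
we can fix $a\in A$ and $b\in B$ with
$$\rho(a,b)>0\qquad\text{and}\qquad c:=\frac{p(a)}{q(b)}<1.$$
In particular $p(a)<1$.

**The basic step.** We use two families of half-open intervals.

- For each $x\in A$, cut $[0,1)$ into intervals $I_{xy}$, $y\in B$, of lengths $\rho(x,y)/p(x)$, with $I_{xb}$ leftmost.
- For each $y\in B$, cut $[0,1)$ into intervals $J_{xy}$, $x\in A$, of lengths $\rho(x,y)/q(y)$, with $J_{ay}$ leftmost.

For $u\in I_{xy}$, put $F(x,u)=(y,u')$, where $u'$ is the image of $u$ under the increasing affine bijection $I_{xy}\to J_{xy}$. This bijection has slope $p(x)/q(y)$. Since
$$p(x)|I_{xy}|=\rho(x,y)=q(y)|J_{xy}|,$$
the map $F$ carries $p\times\mathrm{Leb}$ to $q\times\mathrm{Leb}$, and the pair $(x,y)$ has law $\rho$.

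**An auxiliary map.** A long run of the input $a$ will drive most states close to $0$. The purpose of the next map is to carry them from there into any prescribed interval.

For a positive integer $M$ and $j\ge0$, put
$$t_j=c^{Mj^2},\qquad K_j=[t_{j+1},t_j),\qquad \ell_j=|K_j|.$$
Define $\sigma(0)=0$ and
$$\sigma(u)=\frac{u}{\ell_j}+j\sqrt2 \pmod 1\qquad\text{for }u\in K_j.$$
Thus $\sigma$ wraps each $K_j$ exactly once around $[0,1)$ at constant speed, so it preserves Lebesgue measure. The inequalities $t\log(1/t)\le1-t$ and $t\log(1/t)\le\sqrt t$ give
$$\eta:=\int_0^1\log\sigma'(u)\,du=\sum_{j\ge0}\ell_j\log\frac1{\ell_j}\le c^M+\sum_{j\ge1}c^{Mj/2}.$$
The right side tends to $0$ as $M\to\infty$. Fix $M$ so that
$$\eta<H(p)-H(q).\tag{2}$$

**The machine.** When the machine is in state $u\in[0,1)$ and reads $x\in A$, it outputs $g_x(u)\in B$ and moves to state $f_x(u)$, where
$$\bigl(g_x(u),f_x(u)\bigr)=\begin{cases}F(x,u)&\text{if }x=a,\\ F(x,\sigma(u))&\text{if }x\ne a.\end{cases}$$

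**Lemma 2.** *There is a stationary process $(X_n,U_n,Y_n)_{n\in\mathbb Z}$ with $Y_n=g_{X_n}(U_n)$ and $U_{n+1}=f_{X_n}(U_n)$ such that:*

*(i) the $X_n$ are i.i.d. with law $p$, the $Y_n$ are i.i.d. with law $q$, each $U_n$ is uniform, and $(X_n,Y_n)$ has law $\rho$;*

*(ii) for each $n$, the sequence $(X_k)_{k\ge n}$ is independent of $\bigl(U_n,(X_k,Y_k)_{k<n}\bigr)$.*

*Proof.* By the properties of $F$ and $\sigma$, if $(X,U)$ has law $p\times\mathrm{Leb}$, then $(g_X(U),f_X(U))$ has law $q\times\mathrm{Leb}$ and $(X,g_X(U))$ has law $\rho$.

Run the machine from a uniform state $U_0$ on an independent i.i.d. input $X_0,X_1,\dots$ with law $p$. By induction on $n$, the variables
$$Y_0,\dots,Y_{n-1},\ U_n,\ X_n,X_{n+1},\dots$$
are independent, with laws $q,\dots,q,\ \mathrm{Leb},\ p,p,\dots$. Hence the one-sided process is stationary and satisfies (i). It satisfies (ii) because $U_n$ and $(X_k,Y_k)_{0\le k<n}$ are functions of $U_0,X_0,\dots,X_{n-1}$.

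Extend the process to $\mathbb Z$ by Kolmogorov's extension theorem. All the stated properties depend only on finite-dimensional distributions, so they persist. ∎

It remains to show that $Y_0$ is almost surely a function of $(X_k)_{k\le0}$.

## 3. Forgetting the initial state

Write $\mathbb N=\{0,1,\dots\}$.

**Lemma 3.** *There are a nonempty open interval $V\subset(0,1)$ and a Borel set $E\subset A^{\mathbb N}$ with $p^{\mathbb N}(E)>0$ such that, for each input sequence in $E$, all initial states in $\sigma^{-1}(V)$ produce the same output sequence.*

*Proof.* We use the process of Lemma 2.

*The machine contracts.* Let $s_n$ be the slope of $f_{X_n}$ at $U_n$, which is defined almost surely. It equals $p(X_n)/q(Y_n)$, multiplied by $\sigma'(U_n)\ge1$ if $X_n\ne a$. Thus $\log s_n$ is integrable, and (1) and (2) give
$$\mathbb E\log s_n\le H(q)-H(p)+\eta<0.$$
Put $\Lambda_n=s_0\cdots s_{n-1}$, with $\Lambda_0=1$. By Birkhoff's theorem, $\frac1n\log\Lambda_n$ converges almost surely to a shift-invariant random variable $L$ with $\mathbb EL<0$. So $\mathbb P(L<0)>0$.

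Almost surely $X_n\neq a$ for some $n$, and $\mathbb P(L<0,\,X_n\ne a)$ does not depend on $n$. Hence the event
$$\Omega_0=\{L<0,\ X_0\ne a\}$$
has positive probability.

*The state does not approach the discontinuities quickly.* Let $D_0$ be the finite set of endpoints of the intervals $I_{xy}$, which includes $0$ and $1$. Put
$$D=D_0\cup\sigma^{-1}(D_0)\cup\{t_0,t_1,\dots\}.$$
On any subinterval of $[0,1)$ that misses $D$, the map $\sigma$ and all the $f_x$ are affine, and all the $g_x$ are constant. Since $\sigma$ is injective on each $K_j$, the set $D\cap[t_n,1]$ has $O(n)$ points.

Let $d_n=\operatorname{dist}(U_n,D)$. Since $U_n$ is uniform, $d_n>0$ almost surely, and
$$\mathbb P(d_n<n^{-3})\le t_n+O(n)\cdot n^{-3}.$$
This is summable. By the Borel–Cantelli lemma, almost surely $d_n\ge n^{-3}$ for all large $n$.

*Nearby states produce the same output.* On $\Omega_0$ the sequence $\Lambda_n$ decays exponentially. So, almost surely on $\Omega_0$,
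$$r:=\inf_{n\ge0}\frac{d_n}{\Lambda_n}>0.$$
Start the machine at any $u\in W:=(U_0-r,U_0+r)$ and feed it $X_0,X_1,\dots$. By induction its state at time $n$ is
$$U_n+\Lambda_n(u-U_0).$$
Indeed, this point is at distance less than $d_n$ from $U_n$, so it follows the same affine branch of $f_{X_n}$. For the same reason, its output is $Y_n$.

Since $X_0\ne a$, the output sequence depends on the initial state $u$ only through $\sigma(u)$. Therefore all initial states in $\sigma^{-1}(\sigma(W))$ produce the output $Y_0,Y_1,\dots$.

As $r\le d_0$, the set $\sigma(W)$ is a nonempty open interval, so it contains one with rational endpoints. There are only countably many of these, so some fixed such interval $V$ lies in $\sigma(W)$ on a subset of $\Omega_0$ of positive probability. Let $E$ be the set of input sequences for which all states in $\sigma^{-1}(V)$ produce the same output. It is closed, since any disagreement is witnessed by a finite part of the input, and we have just shown that it has positive measure. ∎

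**Lemma 4.** *For every nonempty open interval $V\subset(0,1)$ and every $\varepsilon>0$, there is an $m\geq 1$ such that*
$$G=\{u:\sigma(f_a^m(u))\in V\}$$
*has measure greater than $1-\varepsilon$.*

*Proof.* Run the machine from a uniform state on the input $a,a,a,\dots$. We claim that, conditionally on the first $n$ outputs, the state at time $n$ is uniform on an interval of the form $[0,t)$.

This holds for $n=0$. Suppose it holds for $n$, and condition also on the next output being $y$. The state is then uniform on $[0,t)\cap I_{ay}$, which is an initial segment of $I_{ay}$. The map $f_a$ takes this affinely onto an initial segment of $J_{ay}$, and $J_{ay}$ begins at $0$. This proves the claim.

The interval $I_{ab}$ also begins at $0$. So, whatever the earlier outputs were, the next output is $b$ with conditional probability at least $|I_{ab}|>0$. Hence the state almost surely enters $I_{ab}$. On that interval $f_a(u)=cu$, so the state never leaves it. The claim also shows that the state is almost surely never $0$. Thus for almost every $u$ there is a constant $C(u)\in(0,\infty)$ with
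$$f_a^n(u)=C(u)\,c^n\qquad\text{for all large }n.$$

Fix such a $u$ and put $m_j=Mj^2+j$. For large $j$ we have $f_a^{m_j}(u)=C(u)\,c^j\,t_j$. Now
$$t_{j+1}=c^{M(2j+1)}t_j\qquad\text{and}\qquad \ell_j\ge(1-c)t_j.$$
It follows that $f_a^{m_j}(u)\in K_j$ for all large $j$, and that $f_a^{m_j}(u)/\ell_j\to0$. By the definition of $\sigma$,
$$\sigma\bigl(f_a^{m_j}(u)\bigr)=j\sqrt2+o(1)\pmod1 .$$

Since $\sqrt2$ is irrational, we may let $j\to\infty$ along a sequence for which $j\sqrt2\bmod1$ tends to the midpoint of $V$. Along this sequence, for almost every $u$, the point $\sigma(f_a^{m_j}(u))$ eventually lies in $V$. By bounded convergence, $m=m_j$ works for a large enough $j$ in the sequence. ∎

## 4. Proof of Theorem 1

Take the process of Lemma 2, and take $V$ and $E$ from Lemma 3. Fix a state $u_*\in\sigma^{-1}(V)$. Given $\varepsilon>0$, take $m$ and $G$ from Lemma 4.

Let $T$ be the least $n\ge m$ such that
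$$X_{-n}=\dots=X_{-n+m-1}=a\qquad\text{and}\qquad(X_{-n+m},X_{-n+m+1},\dots)\in E.$$
For each $n$ this condition has probability $p(a)^m\,p^{\mathbb N}(E)>0$. The i.i.d. sequence $X=(X_k)_{k\in\mathbb Z}$ is ergodic, so $T<\infty$ almost surely.

The event $\{T=n\}$ depends only on $(X_k)_{k\ge-n}$. By Lemma 2(ii) it is independent of $U_{-n}$. Therefore
$$\mathbb P(U_{-T}\in G)=\sum_n\mathbb P(T=n)\,|G|>1-\varepsilon.$$

Start a second copy of the machine in state $u_*$ at time $-T+m\le0$, and feed it $X_{-T+m},X_{-T+m+1},\dots$. Let $Z$ be its output at time $0$. Then $Z$ is a measurable function of $X$ alone. If $U_{-T}\in G$, then $U_{-T+m}=f_a^m(U_{-T})$ lies in $\sigma^{-1}(V)$, and Lemma 3 gives $Y_0=Z$. Hence
$$\mathbb P(Y_0\ne Z)<\varepsilon.$$
Taking $\varepsilon=2^{-k}$ for $k\ge 1$ and applying the Borel–Cantelli lemma, we see that $Y_0$ is almost surely equal to a measurable function of $X$.

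Finally, by Lemma 2(ii), the sequence $(X_k)_{k\ge1}$ is independent of $\bigl(Y_0,(X_k)_{k\le0}\bigr)$. So for each $y\in B$, almost surely
$$\mathbf 1\{Y_0=y\}=\mathbb P(Y_0=y\mid X)=\mathbb P\bigl(Y_0=y\mid (X_k)_{k\le0}\bigr).$$
Thus $Y_0=\psi(\dots,X_{-1},X_0)$ almost surely, for some measurable $\psi$. By stationarity, $Y_n=\psi(\dots,X_{n-1},X_n)$ almost surely for every $n$. Lemma 2(i) gives the required laws. ∎

This completes the proof of Theorem A.

## 5. Countable alphabets

**Theorem 5.** *Theorem 1 remains true for countable $A$ and $B$ whenever $H(q)<H(p)\le\infty$.*

*Proof.* Identity (1) still holds, possibly with the value $-\infty$, so we can choose $a$, $b$ and $M$ as before. Lay out the intervals $I_{xy}$ and $J_{xy}$ from left to right, following enumerations of $B$ and $A$ that begin with $b$ and $a$. Lemmas 2 and 4 and Section 4 are unchanged.

In Lemma 3, the variable $\log s_0$ now has integrable positive part and mean in $[-\infty,0)$. Birkhoff's theorem applies to such variables by truncation, so again $\mathbb P(\Omega_0)>0$. Only the definition and estimate of $d_n$ must be replaced.

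Let $\mathcal P_a$ be the partition into the intervals $I_{ay}$. For $x\ne a$, each set $K_j\cap\sigma^{-1}(I_{xy})$ has measure $\ell_j|I_{xy}|$ and splits into at most two intervals on which $\sigma$ is affine. Let $\mathcal P_x$ consist of all these intervals. For every $x$, the map $f_x$ is affine and $g_x$ is constant on each interval of $\mathcal P_x$. The entropies of these partitions with respect to Lebesgue measure satisfy
$$\sum_xp(x)H(\mathcal P_x)\le\log2+\eta+H(Y_0\mid X_0)\le\log2+\eta+H(q)<\infty.$$

Let $d_n$ be the distance from $U_n$ to the nearer endpoint of its interval in $\mathcal P_{X_n}$. For a uniform point of an interval of length $\ell$, this distance $d$ satisfies $\mathbb E\log(1/d)=1+\log(2/\ell)$. Since $U_n$ is uniform and independent of $X_n$,
$$\mathbb E\log(1/d_n)=1+\log2+\sum_xp(x)H(\mathcal P_x)<\infty.$$
The $d_n$ are identically distributed, so $\sum_n\mathbb P(d_n<e^{-\delta n})<\infty$ for every $\delta>0$. By the Borel–Cantelli lemma, $\frac1n\log d_n\to0$ almost surely. Hence $\inf_n d_n/\Lambda_n>0$ almost surely on $\Omega_0$, and the rest of the proof of Lemma 3 applies as written. ∎

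## References

1. K. Ball, Monotone factors of i.i.d. processes, *Israel J. Math.* **150** (2005), 205–227.
2. R. Burton and A. Rothstein, *Isomorphism theorems in ergodic theory*, technical report, Oregon State University, 1977.
3. A. del Junco, Finitary codes between one-sided Bernoulli shifts, *Ergodic Theory Dynam. Systems* **1** (1981), 285–301.
4. A. del Junco, Bernoulli shifts of the same entropy are finitarily and unilaterally isomorphic, *Ergodic Theory Dynam. Systems* **10** (1990), 687–715.
5. G. E. Hinton and D. van Camp, Keeping the neural networks simple by minimizing the description length of the weights, *Proc. Sixth Conference on Computational Learning Theory* (1993), 5–13.
6. M. Keane and M. Smorodinsky, A class of finitary codes, *Israel J. Math.* **26** (1977), 352–371.
7. Y. Le Jan, Équilibre statistique pour les produits de difféomorphismes aléatoires indépendants, *Ann. Inst. H. Poincaré Probab. Statist.* **23** (1987), 111–120.
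8. J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, *Random Structures Algorithms* **9** (1996), 223–252.
9. A. Quas and T. Soo, A monotone Sinai theorem, *Ann. Probab.* **44** (2016), 107–130. arXiv:1311.6070.
10. Ya. G. Sinai, On a weak isomorphism of transformations with invariant measure, *Mat. Sb. (N.S.)* **63 (105)** (1964), 23–42.
11. T. Soo, A monotone isomorphism theorem, arXiv:1509.01669.
12. J. Townsend, T. Bird and D. Barber, Practical lossless compression with latent variables using bits back coding, *International Conference on Learning Representations* (2019). arXiv:1901.04866.
13. C. S. Wallace, Classification by minimum-message-length inference, in *Advances in Computing and Information (ICCI '90)*, Lecture Notes in Computer Science **468**, Springer, 1990.
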